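\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newcommand{\step}[2]{\par\smallskip\noindent\P#1\ {\it #2}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Skew products over interval exchanges]{A local limit theorem for step function skew products over interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a temporal local limit theorem, with a power saving in every $L^q$, $q<\infty$, for step function skew products over almost every interval exchange of genus at least two. It holds for nondegenerate step functions whose deviation exponents have sum $\Theta<1$. The limit is the local time of a Bufetov cocycle, which is shown to exist. We deduce a ratio ergodic theorem with polynomial error, and rational ergodicity along a subsequence, with return sequence $N^{1-\Theta+o(1)}$. We also find the exponent of the number of visits to zero for every centered function of bounded variation.
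\end{abstract}
\maketitle

\section*{\S0 Introduction}

Let $T$ be an interval exchange of $I=[0,1)$ whose permutation $\pi$, on the alphabet $\A$, is irreducible and of genus $g\ge2$. ``Almost every $T$'' refers to Lebesgue measure on the lengths.

A function $\vf:I\to\R^d$ is {\it centered} if $\int\vf=0$, and is a {\it step function} if it is constant on each exchanged interval. We allow $\pi$ to have removable discontinuities. Thus statements about almost every $T$ include piecewise constant functions with almost every choice of additional discontinuities.

The {\it skew product} $T_\vf(x,y):=(Tx,y+\vf(x))$ preserves Lebesgue measure on $I\times\R^d$. Write
$$\vf_N:=\sum_{n<N}\vf\circ T^n,\qquad S_NF:=\sum_{n<N}F\circ T_\vf^n .$$

For rational step functions over quadratic rotations, Aaronson, Bromberg and Chandgotia \cite{ABC} obtained Gaussian temporal statistics and the return sequence $N/(\log N)^{d/2}$. We study the same questions for typical $T$ in higher genus, where $\vf_N$ grows polynomially and there is no Gaussian approximation.

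\subsection*{Exponents of a function}
Let $1=\theta_1>\theta_2>\dots>\theta_g>0$ be the positive Kontsevich--Zorich exponents. For $\vf$ centered and of bounded variation, the {\it exponents of $\vf$} are the distinct positive values of
$$\limsup_{N\to\infty}\frac{\log\|\la t,\vf_N\ra\|_\infty}{\log N}\qquad(t\in\R^d).$$
For almost every $T$ they are among $\theta_2,\dots,\theta_g$ (\cite{Z2}, \cite{Fo}; see \S1). Let $\Theta=\Theta(\vf)$ be their sum. There are at most $d$ exponents, and $\vf$ is {\it nondegenerate} if there are exactly $d$.

If $d=1$, then $\Theta<1$ always. If $d\le g-1$, then all centered step functions outside a proper algebraic subset are nondegenerate, with $\Theta=\theta_2+\dots+\theta_{d+1}$.

On a typical suspension of $T$, the walk $n\mapsto\vf_n(x)$ is approximated by a continuous curve $\Phi_x:[0,\infty)\to\R^d$. Its coordinates are the cocycles of Bufetov \cite{Bu}, or limit shapes of Marmi, Moussa and Yoccoz \cite{MMY}. We recall its definition in \S1. A {\it test function} is a Lipschitz function on $I\times\R^d$ with bounded support.

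\begin{stmt}{Theorem 1: Local limit theorem}
For almost every $T$ and almost every suspension, the following holds for every nondegenerate, centered step function $\vf$ with $\Theta<1$, and every $1\le q<\infty$.

{\rm(i)} The image under $\Phi_x$ of Lebesgue measure on $[0,N]$ has a density $\LL_N(x,\cdot)\in L^q(\R^d)$, and $\|\LL_N(x,\cdot)\|_q=N^{1-\Theta+\Theta/q+o(1)}$ uniformly in $x\in I$.

{\rm(ii)} There is $c=c(\pi,q)>0$ such that for each test function $F$, uniformly in $x\in I$,
$$\Big\|\sum_{n<N}F\big(T^nx,\vf_n(x)-\,\cdot\,\big)-\LL_N(x,\cdot)\int F\Big\|_q\ll N^{-c}\,\|\LL_N(x,\cdot)\|_q .$$
\end{stmt}

Local limit theorems and asymptotics of ergodic sums are known for the infinite staircase and for self-similar flows on abelian covers: see \cite{ADDS}, \cite{BFRT}, \cite{ACRT} and \cite{DS}. In those settings the deviation exponents vanish.

The next theorem needs no nondegeneracy. It applies in particular to all centered $\Z^d$-valued functions with finitely many rational discontinuities, the class considered in \cite{ABC}.

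\begin{stmt}{Theorem 2: Number of visits}
For almost every $T$, the following holds for every centered $\vf:I\to\R^d$ of bounded variation and every $r>0$, with $\bar\Theta:=\min(1,\Theta)$.

{\rm(i)} $\sup_{x,y}\#\{0\le n<N:\|\vf_n(x)-y\|\le r\}=N^{1-\bar\Theta+o(1)}$.

{\rm(ii)} Uniformly in $x$, the set $\{\vf_n(x):n<N\}$ meets $N^{\bar\Theta+o(1)}$ cubes of the unit grid.

{\rm(iii)} For almost every $x$, $\#\{0\le n<N:\|\vf_n(x)\|\le r\}=N^{1-\bar\Theta+o(1)}$.
\end{stmt}

Lower bounds on the number of visits come from the pigeonhole principle, as in Chaika and Ralston \cite{CRa}. The substance of theorem 2 is the upper bound in (i).

\begin{stmt}{Theorem 3: Rational ergodicity along a subsequence}
Let $T$ and $\vf$ be as in theorem 1. Then $T_\vf$ is conservative and ergodic, and:

{\rm(i)} there is $c>0$ such that for test functions $F,G$ with $\int G\ne0$,
$$\frac{S_NF}{S_NG}=\frac{\int F}{\int G}+O(N^{-c})\quad\text{a.e.};$$

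{\rm(ii)} for $E:=I\times[0,1]^d$ we have $a_N:=\int_ES_N1_E=N^{1-\Theta+o(1)}$, and for each $1\le q<\infty$ and $\e>0$ there is $C$ such that
$$\int_E(S_N1_E)^q\le Ca_N^q$$
for all $N$ in a set of lower logarithmic density at least $1-\e$.
\end{stmt}

The case $q=2$ of (ii) is rational ergodicity along a subsequence (see \cite{Aa}). For rotations, compare \cite{AK}, \cite{ABN} and \cite{ABC}. Ergodicity for almost every real-valued piecewise constant function was proved by Chaika and Robertson \cite{CRo} for linearly recurrent $T$, and by Argentieri, Berk and Trujillo \cite{ABT} for almost every $T$. It can fail for exceptional $T$ \cite{FU}.

We do not decide whether $q=\infty$ is allowed in theorem 1, or whether the inequality in theorem 3(ii) holds for all $N$.

\subsection*{Notations}
We write $a\ll b$ for $a=O(b)$. Vectors have the supremum norm, unless a Euclidean structure is indicated, and $\|A\|$ is the corresponding operator norm. Volume is denoted by $|\cdot|$. For a measure $\nu$ we put $\hat\nu(t):=\int e^{2\pi i\la t,y\ra}d\nu(y)$ and $\check\nu(E):=\nu(-E)$. The constant $c>0$ may change from line to line.

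\subsection*{Outline of the rest of the paper}
In \S1 the sums along an orbit are modelled by a Markov chain, a version of the affine random walk of \cite{ABN}, \cite{ABC}. In \S2 we prove two arithmetic properties of typical $T$. The second uses an Erd\H os--Kahane argument, as do \cite{BS} and, in a related form, \cite{AFS}.

In \S3 we bound the concentration of the chain and prove theorem 2. The strategy is that of Shmerkin's theorem on Frostman exponents \cite{Sh2}, which builds on Hochman \cite{Ho}; see \cite{SU} for Markov-driven measures. Non-conformal boxes and induction on projections appear in \cite{Ra} (see also \cite{CS}), and porosity is used for flattening in \cite{RS} and in work of Usuki (see \cite{SU}). Our measures are random and self-affine with unbounded data, and we prove the flattening we need directly.

In \S4 we obtain densities, following the principle of \cite{Sh1} that full dimension and Fourier decay together give absolute continuity. Theorems 1 and 3 are proved in \S5 and \S6.

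\section*{\S1 The random affine model}

\subsection*{Renormalization}
Choose a loop $\gamma$ at $\pi$ in the Rauzy diagram whose matrix $B$ has all entries at least $2$, and whose itineraries all start with the same letter $b_*$. A high power of a positive loop will do. Let $\Delta$ be the simplex of normalized length vectors whose Rauzy path from $\pi$ starts with $\gamma\gamma$. Almost every $T$ enters $\{\pi\}\times\Delta$ under Rauzy--Veech induction \cite{Ve}.

The first return map to $\Delta$ has countably many full projective branches. We replace it by a high power, so that the loop describing each branch starts with $\gamma\gamma$. Its natural extension is a two-sided shift $(\Omega,\PP,\sigma)$ with coordinates $\omega_j$. We call $(\omega_j)_{j\ge0}$ the future and $(\omega_j)_{j<0}$ the past. The first entry of $T$ determines the future, and choosing a suspension means choosing a past. Let $A_j=A(\omega_j)$ be the matrix of $\omega_j$. It is positive and unimodular.

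We use the following known facts.

\smallskip
\noindent(F1) (Bounded distortion, \cite[\S2]{AF}.) For some $C_1$, $\PP$ lies between $C_1^{-1}$ and $C_1$ times the product of the laws of the past and the future. The law of the future, viewed on $\Delta$, has density bounded away from $0$ and $\infty$. All powers of $\sigma$ are ergodic.

\smallskip
\noindent(F2) (\cite{Z1}, \cite{Fo}, \cite{AV}.) The functions $\log\|A_0^{\pm1}\|$ are integrable. The cocycle has exactly $g$ positive Lyapunov exponents $\chi_i=\theta_i\chi_1$, and they are simple.
\smallskip

We take the power so high that $\chi_g>\log4$. Let $2\kappa$ be the smallest gap in the list $\chi_1>\dots>\chi_g>0$. From now on $\omega$ is $\PP$-typical.

A {\it $\delta$-window} $(0<\delta<1)$ is a pair of integers $m<n$ with $n-m\ge\delta(|m|+|n|)$. Decreasing $m$ preserves this property. A statement holds {\it in long windows} if almost surely, for every $\delta$, it holds for all but finitely many $\delta$-windows. Birkhoff averages converge in long windows. Truncation therefore gives:

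\smallskip
\noindent(U) If $b_j\ge0$ is stationary and integrable and $\e>0$, there is $\e'>0$ such that, in long windows, any $\e'(n-m)$ of the terms $b_m,\dots,b_{n-1}$ have sum at most $\e(n-m)$.

\subsection*{Blocks}
For $n\ge0$ let $I^{(n)}=\bigcup_aI^{(n)}_a$ be the inducing intervals, with lengths $\lambda^{(n)}_a$ and return times $h^{(n)}_a$. An {\it $n$-block of type $a$} is an orbit segment of length $h^{(n)}_a$ starting in $I_a^{(n)}$. An $(n+1)$-block of type $a$ is a concatenation of $n$-blocks whose types spell a word $\zeta_n(a)$. The letter $b$ occurs $(A_n)_{ab}$ times in this word. The words $\zeta_n(a)$ depend only on $\omega_n$, so they are defined for all $n\in\Z$, as are the vectors $\lambda^{(n)}=A_n^T\lambda^{(n+1)}$.

A {\it weight} is a sequence with $w^{(n+1)}=A_nw^{(n)}$. The pairing $\la\lambda^{(n)},w^{(n)}\ra$ does not depend on $n$, and $w$ is {\it centered} if it vanishes. Let $e_1,\dots,e_g$ be weights spanning the Oseledets lines of $\chi_1,\dots,\chi_g$. Then $e_2,\dots,e_g$ are centered. We write $u:=e_1$, normalized by $\la\lambda^{(0)},u^{(0)}\ra=1$. Its entries are positive, and
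$$\|A_n\|=e^{o(|n|)},\quad\|e_i^{(n)}\|=e^{\chi_in+o(|n|)},\quad u_a^{(n)}=e^{\chi_1n+o(|n|)},\quad|I^{(n)}|=e^{-\chi_1n+o(n)}.$$
The heights $h_a^{(n)}$ grow like $u_a^{(n)}$.

Let $n(N)$ be the least $n$ with $\min_ah_a^{(n)}\ge N$, so that $N=e^{\chi_1n(N)+o(n(N))}$. An orbit segment of length $N$ lies in two consecutive $n(N)$-blocks. It is a union of at most $2\|A_j\|$ $j$-blocks for each $0\le j<n(N)$, and $O(1)$ further points. We call this its {\it block decomposition}.

The following lemma is standard (cf. \cite{Z2}, \cite{Bu}).

\begin{stmt}{Weight lemma}
If $f:I\to\R^d$ has bounded variation, there are $D_1,\dots,D_g\in\R^d$, with $D_1=\int f$, such that the sum of $f$ over any $n$-block of type $a$ is $\sum_ie^{(n)}_{i,a}D_i+O(e^{o(n)})$.
\end{stmt}

\begin{proof}
Let $v_a^{(n)}$ be the average of these sums over $I_a^{(n)}$. The floors of a tower are disjoint intervals, so each sum is $v_a^{(n)}+O(1)$. Hence $r_j:=v^{(j+1)}-A_jv^{(j)}$ has norm at most $e^{o(j)}$.

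Split $v^{(0)}$ and each $r_j$ into a part in the span of the $e_i$ and a part with nonpositive exponents. Pulled back to level $0$, the first parts form a convergent series, which defines $\sum e_iD_i$. At level $n$, the difference from $v^{(n)}$ consists of the second parts with $j<n$, pushed forward, and the first parts with $j\ge n$, pulled back. By Oseledets' theorem it has norm at most $e^{o(n)}$. Pairing with $\lambda^{(n)}$ and letting $n\to\infty$ gives $D_1=\int f$.
\end{proof}

In particular,
\begin{equation}\label{height}
h_a^{(n)}=u_a^{(n)}+O(e^{\chi_2n+o(n)}).
\end{equation}

Apply the lemma to a centered $\vf$, and let $J$ be the set of $i\in\{2,\dots,g\}$ with $D_i\notin\operatorname{span}(D_j:j<i)$. By block decomposition, the exponent of $\la t,\vf\ra$ is $\theta_i$ for the first $i$ with $\la t,D_i\ra\ne0$, and is not positive if there is no such $i$. So the exponents of $\vf$ are the $\theta_i$, $i\in J$, and
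$$\chi_J:=\sum_{i\in J}\chi_i=\Theta\chi_1 .$$

Choose coordinates in which the $D_i$, $i\in J$, are basis vectors, and write $\vf=(\vf',\vf'')\in\R^J\times\R^{d-\#J}$. The sums of $\vf''$ over $n$-blocks are $O(e^{o(n)})$. Those of $\vf'$ are $w_a^{(n)}+O(e^{o(n)})$, where $w=(w_i)_{i\in J}$ is a centered weight satisfying
\begin{equation}\label{adm}
\|w_i^{(n)}-e_i^{(n)}\|\ll e^{(\chi_i-\kappa)n}\qquad(n\ge0).
\end{equation}
For a nondegenerate step function we have $\vf=\vf'$, and we take $w$ to be the exact block sums. Centered weights satisfying \eqref{adm} are called {\it admissible}. We use admissible weights at levels $n\ge0$, and the weight $\mathbf e:=(e_i)_{i\in J}$ at all levels.

\subsection*{Boxes}
Put
$$\rho_i(n):=\sum_{j<n}4^{n-j}\|A_j\|\,\|e_i^{(j)}\|,\qquad Q_n:=\prod_{i\in J}[-\rho_i(n),\rho_i(n)],\qquad Q_n^*:=\prod_{i\in J}\Big[\frac{-1}{\rho_i(n)},\frac1{\rho_i(n)}\Big].$$
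Then $\rho_i(n)=e^{\chi_in+o(|n|)}$ and $4Q_n\subset Q_{n+1}$.

Shifting $\omega$ shifts the levels and multiplies each $e_i$ by a scalar. So quantities built from $\mathbf e$ which are invariant under rescaling the coordinates are stationary. In particular $\log(\rho_i(n+1)/\rho_i(n))$ is stationary. It is positive and its averages tend to $\chi_i$, so it is integrable with mean $\chi_i$.

\subsection*{Temporal random variables}
An {\it edge} from $a$ to $b$ at level $j$ is an occurrence of $b$ in $\zeta_j(a)$. Its {\it probability} is $u_b^{(j)}/u_a^{(j+1)}$. Its {\it step} is the sum of $w^{(j)}$ over the preceding letters of $\zeta_j(a)$.

This defines a Markov chain which moves down the levels. Start it from $a$ at level $n$, and let $X_{m,n}$ be the sum of its steps until it reaches level $m$. Let $\mu^a_{m,n}$ be the law of $X_{m,n}$, and $\mu_{m,n}^{a,b}$ the part of this law coming from paths which end at $b$. Thus
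\begin{equation}\label{markov}
\mu^{a,b}_{l,n}=\sum_{b'}\mu^{a,b'}_{m,n}*\mu^{b',b}_{l,m}\qquad(l<m<n).
\end{equation}
Paths correspond to the $m$-blocks inside an $n$-block of type $a$. A path ending at $b$ has probability $u_b^{(m)}/u_a^{(n)}$, and $X_{m,n}$ is the sum of $w^{(m)}$ over the preceding $m$-blocks.

For $w=\mathbf e$ we have $X_{m,n}\in\frac14Q_n$, also when $m=-\infty$. For large $n$, the variables $X_{m,n}$ of an admissible weight lie in $\frac12Q_n$, and so do the sums of $\vf'$ over initial pieces of $n$-blocks.

\subsection*{The limit curve}
Assign to a $j$-block of type $b$ the duration $u_b^{(j)}$ and the displacement $\mathbf e_b^{(j)}$. Both are additive under subdivision, which the words $\zeta_j$ continue through all negative levels. List the $0$-blocks of the orbit of $x$, beginning with the one containing $x$, and subdivide indefinitely. Since $Q_j$ shrinks to a point as $j\to-\infty$, exactly one continuous curve $\Phi_x$ with $\Phi_x(0)=0$ has these durations and displacements.

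Its occupation measure during an $n$-block of type $a$ is a translate of $u_a^{(n)}\mu^a_{-\infty,n}$, formed with the weight $\mathbf e$.

\section*{\S2 Separation and aperiodicity}

\begin{stmt}{Separation lemma}
There is an integer $R$ such that almost surely, for all large $n$ and all $2\le i\le g$, the following holds for the weight $e_i$. Distinct paths from the same letter at level $n$ to level $0$ have values of $X_{0,n}$ which differ by more than $2\rho_i(-Rn)$.
\end{stmt}

We need a variant of the classical regularity of stationary measures on projective space.

\begin{stmt}{Sublemma}
Let $V$ be a Euclidean space, and let $M(\omega_0)\in GL(V)$ with $\log\|M^{\pm1}\|$ integrable. Let $f$ be a unit vector depending on the future, with $f(\omega)$ parallel to $M(\omega_0)f(\sigma\omega)$. Let $W$ be the smallest subspace containing $f$ almost surely.

Then every $M(\omega_0)$ preserves $W$. For each $K$ there are $C$ and future events $\Omega_n$, almost surely occurring for all large $n$, such that
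$$\PP\big(\Omega_n\cap\{|\la f,z\ra|<e^{-Cn}\|z_W\|\}\big)\le e^{-Kn}\qquad(z\in V),$$
where $z_W$ is the projection of $z$ to $W$. The same holds with time reversed.
\end{stmt}

\begin{proof}
By (F1), for each symbol $s$ we have $M(s)f\in W$ almost surely. Hence $M(s)W=W$, and we may assume $V=W$ and $\|z\|=1$.

By compactness there is $p>0$ with $\PP(|\la f,z\ra|>3p)\ge2p$ for all unit $z$. Choose $\ell$ and a function $f'$ of $\omega_0,\dots,\omega_{\ell-1}$ with $\PP(\|f-f'\|>p)<p/(4C_1)$. Then $\PP(|\la f',z\ra|>2p)\ge p$ for all unit $z$.

Put $M_j:=M(\omega_0)\cdots M(\omega_{j-1})$ and $z_j:=M_j^Tz/\|M_j^Tz\|$. Let $j$ run over the first $K'n$ nonnegative multiples of $\ell$. Given $\omega_0,\dots,\omega_{j-1}$, the event $|\la f'(\sigma^j\omega),z_j\ra|>2p$ has probability at least $p/C_1$. If $K'$ is large, Azuma's inequality shows that it occurs at least $pK'n/(2C_1)$ times, except with probability $e^{-Kn}$.

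Let $\Omega_n$ be the event that $\|f-f'\|\circ\sigma^j>p$ for fewer than $pK'n/(2C_1)$ of these $j$, and that $\|M_j\|\|M_j^{-1}\|\le e^{C'n}$ for all of them. For large $C'$ it eventually occurs, by the ergodic theorem. When both events occur, some $j$ has $|\la f(\sigma^j\omega),z_j\ra|>p$. Then
$$|\la f(\omega),z\ra|\ge p\,\|M_j^Tz\|/\|M_j\|\ge pe^{-C'n}.$$
Only the product bound in (F1) and ergodicity were used, and these are symmetric in time.
\end{proof}

\begin{proof}[Proof of the separation lemma]
The difference in question is $\pm\la e_i^{(0)},v\ra$, where $v\ne0$ is a nonnegative integer vector and $\|v\|\le e^{2\chi_1n}$ for large $n$. It suffices to bound these numbers below by $e^{-Cn}$, for a nonrandom $C$.

Let $U$ be a unit $i$-vector representing $\operatorname{span}(e_1^{(0)},\dots,e_i^{(0)})$. Let $Y$ be a unit $(i-1)$-vector representing the orthogonal complement of the space of vectors with forward exponent at most $\chi_i$. Then $U$ depends on the past and $Y$ on the future. They satisfy the hypotheses of the sublemma for the matrices $\wedge^iA$ and $\wedge^{i-1}A^T$. Let $W_-$ and $W_+$ be their spans.

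Write $U=U'\wedge\bar e$, where $\bar e$ is the unit vector along $e_i^{(0)}$ and $U'$ is a unit $(i-1)$-vector. Since $\bar e$ is orthogonal to the space represented by $Y$,
\begin{equation}\label{det}
\la U,Y\wedge v\ra=\la U',Y\ra\la\bar e,v\ra,\qquad0<|\la U',Y\ra|\le1 .
\end{equation}

Let $V_0$ be the space of $v$ with $W_-\perp W_+\wedge v$. It is proper by \eqref{det}, and it is invariant under every $A(\omega_0)^T$. If it contained a nonnegative $v\neq0$, it would contain $\lambda^{(0)}$ for almost every future, as this is the limiting direction of $A_0^T\cdots A_n^Tv$. That is impossible.

By compactness, for each nonnegative integer vector $v\ne0$ there is therefore a unit $U_v\in W_-$ such that $Y\mapsto\la U_v,Y\wedge v\ra$ has norm at least $c$ on $W_+$. The sublemma for the future gives $|\la U_v,Y\wedge v\ra|\ge ce^{-Cn}$, so that $\|(Y\wedge v)_{W_-}\|\ge ce^{-Cn}$. Now fix the future and apply the sublemma for the past, using (F1). We get
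$$|\la U,Y\wedge v\ra|\ge ce^{-2Cn}$$
on the two events $\Omega_n$, outside a set of probability $O(e^{-Kn})$. Take $K>2\chi_1\#\A$, sum over $v$, and apply the Borel--Cantelli lemma and \eqref{det}.
\end{proof}

\begin{stmt}{Aperiodicity lemma}
Let $\e_0:=\chi_g/(10\#\A)$, and let $p_j>0$ be a stationary sequence. There is $c>0$ such that, in long windows, every centered real weight $\xi$ with
$$\|\xi^{(m)}\|\le e^{\e_0(n-m)}\quad\text{and}\quad\|\xi^{(n)}\|\ge e^{\chi_g(n-m)/2}$$
satisfies $\sum_{j=m}^{n-1}p_j\operatorname{dist}(\xi^{(j)},\Z^\A)^2\ge c(n-m)$.
\end{stmt}

\begin{proof}
Put $\ell:=n-m$, and let $z_j$ be a nearest integer vector to $\xi^{(j)}$. We always have $\|z_{j+1}-A_jz_j\|\le\|A_j\|$. Call $j$ a {\it break} if $z_{j+1}\ne A_jz_j$. At a break, $\operatorname{dist}(\xi^{(j)},\Z^\A)\ge1/(2\|A_j\|)$.

Choose $\e>0$ so small that there are at most $e^{\e_0\ell}$ sets of at most $\e\ell$ levels in $[m,n)$ and, by (U), each has $\sum\log(3\|A_j\|)\le\e_0\ell$ in long windows. Consider all integer sequences $(z_j)$ with $\|z_m\|\le e^{\e_0\ell}+1$ and $\|z_{j+1}-A_jz_j\|\le\|A_j\|$, which have at most $\e\ell$ breaks and satisfy this bound on the sum over breaks. The set $\mathcal Z$ of their endpoints $z_n$ depends only on $\omega_m,\dots,\omega_{n-1}$, and
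$$\#\mathcal Z\ll e^{(2\#\A+1)\e_0\ell}\le e^{\chi_g\ell/4}.$$

Let $\bar\lambda\in\Delta$ be the normalization of $\lambda^{(n)}$. If some $\xi$ as in the statement has at most $\e\ell$ breaks, then, since $\xi$ is centered, there is $z\in\mathcal Z$ with
$$\|z\|\ge e^{\chi_g\ell/2}-1,\qquad|\la\bar\lambda,z\ra|\le\tfrac12 .$$
For fixed $z$ the second inequality defines a subset of $\Delta$ of measure $O(1/\|z\|)$. By (F1), conditioning on the symbols before level $n$, such a $z$ exists with probability $O(e^{-\chi_g\ell/4})$. There are $O(\ell/\delta)$ $\delta$-windows of length $\ell$. By Borel--Cantelli, in long windows every such $\xi$ has more than $\e\ell$ breaks.

Finally, for some $c'>0$, in long windows all but $\e\ell/2$ levels have $p_j/\|A_j\|^2\ge c'$.
\end{proof}

\section*{\S3 Concentration and theorem 2}

\subsection*{Arrays}
Fix $J\subset\{2,\dots,g\}$ and put $k:=\#J$. An {\it array of rate $\tau>0$} is a family of random measures $\mu_{m,n}$ $(m<n)$ on $\R^J$ with the following properties.

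\smallskip
\noindent(A1) All have the same nonrandom mass $C_0\ge1$, $\mu_{m,n}$ is supported in $Q_n$, and $\mu_{l,n}\le\mu_{l,m}*\mu_{m,n}$.

\noindent(A2) Shifting $\omega$ shifts the levels, up to the same rescaling of coordinates as for $\mathbf e$.

\noindent(A3) Almost surely, for large $n$, $\mu_{0,n}\{z:|z_i-y|\le\rho_i(-Rn)\}\le e^{-\tau n}$ for all $i\in J$ and $y\in\R$.
\smallskip

By \eqref{markov} and the separation lemma, $\sum_a\mu^a_{m,n}$, formed with $\mathbf e$, is an array of any rate $\tau<\chi_1$.

Put $M_{m,n}:=\sup_y\mu_{m,n}(y+Q_m)$. By (A1),
\begin{equation}\label{sub}
M_{l,n}\le2^kM_{l,m}M_{m,n},\qquad|Q_m|/|Q_n|\ll M_{m,n}\le C_0 .
\end{equation}
By Kingman's theorem, $-\frac1n\log M_{0,n}$ and $-\frac1n\log M_{-n,0}$ converge almost surely and in $L^1$ to a constant $\alpha\ge0$.

\begin{stmt}{Concentration theorem}
For an array of rate $\tau$, $\alpha\ge\min(\tau,\chi_J)$.
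\end{stmt}

We use induction on $k$, the case $k=0$ being trivial. Suppose that $\alpha<\min(\tau,\chi_J)$. Deleting the coordinate $i$ gives an array of the same rate. Denote its concentration functions by $M^i_{m,n}\ge M_{m,n}$. Its exponent is at most $\alpha<\tau$, so the induction hypothesis gives
\begin{equation}\label{proj}
M^i_{0,n}\le e^{-(\chi_J-\chi_i)n+o(n)}\qquad(i\in J).
\end{equation}
Under these assumptions we prove the following.

\begin{stmt}{Flattening lemma}
For each $\vartheta>0$ there are $\delta,c>0$ such that almost surely the following holds for all large $N$. Put
$$\HH:=\{y:\mu_{-N,0}(y+Q_{-N})\ge e^{-(\alpha+\delta)N}\}.$$
If $\nu$ is a probability measure on a translate of $Q_0$ with $\sup_y\nu(y+Q_{-N})\le e^{-\vartheta N}$, then $\|\nu*f\|_2\le e^{-cN}\|f\|_2$ for all $f$ vanishing off $\HH$.
\end{stmt}

\begin{proof}
The measure $\eta:=\nu*\check\nu$ is symmetric, is supported in $2Q_0$, and obeys the same bound as $\nu$. For $\|f\|_2=1$ and $r\ge1$, Jensen's inequality and Schur's test give
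$$\|\nu*f\|_2^{2r}\le\int|\hat\nu|^{2r}|\hat f|^2=\la\eta^{*r}*f,f\ra\le\sup_x\eta^{*r}(\HH-x).$$
Let $Y_1,\dots,Y_r$ be independent with law $\eta$, and put $Z:=x+\sum Y_t$. It suffices to prove $P(Z\in\HH)\le e^{-cN}$ for some fixed $r$, uniformly in $x$ and $\nu$. Here $\omega$ is fixed and $P$ refers to the $Y_t$.

Let $\mathcal P_j$ be the grid of half-open boxes whose $i$-th side is the largest power of $2$ not exceeding $\rho_i(j)$. These grids are nested, and a translate of $Q_j$ meets at most $5^k$ cells of $\mathcal P_j$.

Given $\ell$ and $p$, call a cell of $\mathcal P_j$ {\it branching} if two independent samples of $\eta$, conditioned on the cell, differ by a vector outside $Q_{j-\ell}$ with probability at least $p$.

\step1{There are $\ell,p,\e>0$, determined by $\vartheta$, such that with probability at least $1-e^{-cN}$, $Y_1$ lies in a branching cell for at least $\e N$ levels $j\in(-N,0]$.}

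Follow the cell of $Y_1$ through the levels $0,-\ell,-2\ell,\dots$ for $N':=\lceil N/\ell\rceil$ moves. In a cell of $\mathcal P_j$ which is not branching, some translate of $Q_{j-\ell}$ has conditional mass greater than $1-p$. Mark the at most $5^k$ subcells of level $j-\ell$ which meet it. Call a move exceptional if it leaves a branching cell or enters an unmarked subcell.

Any move has at most $2^k|Q_j|/|Q_{j-\ell}|$ possible outcomes. Choose $\ell$ with $(2\cdot5^k)^{N'}\le e^{\vartheta N/4}$ for large $N$. By (U), choose $\e'$ so that the product of $|Q_j|/|Q_{j-\ell}|$ over any $2\e'N'$ moves is at most $e^{\vartheta N/4}$. Then only $O(e^{\vartheta N/2})$ final cells can be reached with at most $2\e'N'$ exceptional moves. Their total mass is $O(e^{-\vartheta N/2})$.

The probability of at least $\e'N'$ moves from non-branching cells into unmarked subcells is at most $2^{N'}p^{\e'N'}$. This is at most $2^{-N'}$ for small $p$. So \P1 holds with $\e=\e'/\ell$.

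\smallskip
Now put $\beta:=(\chi_J-\alpha)/5$ and $K_0:=\chi_1+3\beta$, and fix an integer $K>(2K_0+4\beta)/\kappa$. Let $L\ge\ell$ be large, and put
$$\mathcal S_j:=\{j+bKL:b=0,\dots,k^2\}.$$
Call $j$ {\it regular} if $j+(k^2K+1)L<0$ and, for all $i\in J$,
\begin{align}
&|\log(\rho_i(j+t)/\rho_i(j))-\chi_it|\le\beta L&&(-L\le t\le(k^2K+1)L),\label{R1}\\
&M^i_{s,s+L}\le e^{-(\chi_J-\chi_i-\beta)L}&&(s\in\mathcal S_j).\label{R2}
\end{align}
By \eqref{proj}, the $\PP$-probability of these two conditions tends to $1$ as $L\to\infty$. So if $L$ is large, then for large $N$ all but $\e N/4$ levels in $(-N,0]$ are regular.

For $s<0$ put $G_s(y):=\mu_{s,0}(y+2Q_s)$, and for $s<-L$ put
$$\HH_s:=\{y:G_s(y)>e^{-(\alpha+\beta)L}G_{s+L}(y)\}.$$

\step2{If $L$ is large and $\delta$ is small, then for large $N$ each $y\in\HH$ lies in $\bigcap_{s\in\mathcal S_j}\HH_s$ for all but $\e N/16$ of the regular levels $j\in(-N,0]$.}

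By (A1), $G_s\le2^kM_{s,s+L}G_{s+L}$. Put $b_s:=\log^+(2^kM_{s,s+L}e^{\alpha L})$. This sequence is stationary, and $\mathbb Eb_0=o(L)$ by the $L^1$ convergence in Kingman's theorem. We have
$$G_s(y)\le\exp\big(-\alpha L+b_s-\beta L\,1_{y\notin\HH_s}\big)\,G_{s+L}(y).$$
For $y\in\HH$ and $-N\le s<0$, (A1) also gives $C_0^{-1}e^{-(\alpha+\delta)N}\le G_s(y)\le C_0$. Multiplying over $-N\le s<-L$ and telescoping,
$$\beta L\,\#\{s\in[-N,-L):y\notin\HH_s\}\le\delta LN+\sum_sb_s+O_L(1).$$
By the ergodic theorem the count is at most $(\delta+\mathbb Eb_0/L+o(1))N/\beta$. Each $s$ belongs to $k^2+1$ of the sets $\mathcal S_j$, and \P2 follows.

\step3{Let $j$ be regular. Each $v\in Q_j\setminus Q_{j-\ell}$ has a type $(i,s)\in J\times\mathcal S_j$ for which
\begin{equation}\label{type}
c(L)\le\frac{|v_i|}{\rho_i(s)}\le1,\qquad\frac{|v_l|}{\rho_l(s)}\le e^{-K_0L}\frac{|v_i|}{\rho_i(s)}\quad(l\ne i),
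\end{equation}
where $c(L)>0$ is independent of $j$ and $v$.}

Take two nonzero coordinates $v_i,v_l$. By \eqref{R1}, the values of $\log\big(|v_i|\rho_l(s)/(|v_l|\rho_i(s))\big)$ at distinct $s\in\mathcal S_j$ differ by at least $(\kappa K-4\beta)L>2K_0L$. So at most one of them lies in $[-K_0L,K_0L]$. Choose $s$ for which this happens for no pair, and choose $i$ maximizing $|v_i|/\rho_i(s)$. The lower bound follows from $v\notin Q_{j-\ell}$ and \eqref{R1}.

\smallskip
Let $\mathcal F_j$ be generated by the $\mathcal P_j$-cells of $Y_1,\dots,Y_r$. Call $j$ {\it rich} if at least $\e r/2$ of the $Y_t$ lie in branching cells of $\mathcal P_j$.

\step4{If $L$ and then $r$ are large, then on the event that a regular level $j$ is rich,
$$P\Big(Z\in\bigcap_{s\in\mathcal S_j}(\HH_s+Q_s)\ \Big|\ \mathcal F_j\Big)\le\tfrac12 .$$}

Given $\mathcal F_j$, generate $Y_t$ by drawing two independent samples from its conditional law and choosing one with a fair coin. Let $v_t\in Q_j$ be the difference of the two samples. For large $r$, with probability at least $3/4$, at least $p\e r/4$ of the $v_t$ lie outside $Q_{j-\ell}$. In that case, by \eqref{type} and for large $r$, there is a set $\mathcal T$ of indices with a common type $(i,s)$ and
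$$10^{-3}\rho_i(s+L)^2\le\sum_{t\in\mathcal T}v_{t,i}^2\le2\cdot10^{-3}\rho_i(s+L)^2 .$$

Fix the samples and the coins outside $\mathcal T$. Then $Z=z+\frac12\sum_{\mathcal T}\pm v_t$, with $z$ fixed and independent fair signs. For $l\ne i$, \eqref{R1} and \eqref{type} give $\operatorname{Var}Z_l\le e^{-2\beta L}\rho_l(s)^2$. By Chebyshev's inequality, with probability at least $7/8$, $Z$ lies in the tube
$$U:=z+\{y:|y_i|\le\rho_i(s+L)/10,\ |y_l|\le\rho_l(s)\ (l\ne i)\}.$$
By the Berry--Esseen inequality, $Z_i$ lies in any given interval of length $4\rho_i(s)$ with probability
\begin{equation}\label{BE}
\ll\rho_i(s)/\rho_i(s+L)\le e^{-(\chi_i-2\beta)L}.
\end{equation}

Let $\mathcal Y$ be a maximal subset of $\HH_s\cap(U+Q_s)$ whose $i$-th coordinates are $\rho_i(s)$-separated. The boxes $y+2Q_s$, $y\in\mathcal Y$, have bounded overlap and lie in $U':=U+3Q_s$. Put $\mathfrak m:=\mu_{s+L,0}(U'+Q_{s+L})$. By (A1),
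$$\sum_{y\in\mathcal Y}G_s(y)\ll\mu_{s,0}(U')\ll M^i_{s,s+L}\,\mathfrak m .$$
On the other hand $U'+Q_{s+L}\subset y+2Q_{s+L}$ for each $y\in\mathcal Y$, so $G_s(y)>e^{-(\alpha+\beta)L}\mathfrak m$. By \eqref{R2},
$$\#\mathcal Y\ll e^{(\alpha-\chi_J+\chi_i+2\beta)L}.$$

If $Z\in U\cap(\HH_s+Q_s)$, then $Z_i$ is within $2\rho_i(s)$ of $y_i$ for some $y\in\mathcal Y$. By \eqref{BE} this has probability $\ll e^{(\alpha-\chi_J+4\beta)L}=e^{-\beta L}$. The implied constant depends only on $k$, so the probability is at most $1/8$ for large $L$. Since $\frac14+\frac18+\frac18=\frac12$, \P4 follows.

\step5{Conclusion.}
By \P1, with probability at least $1-re^{-cN}$ every $Y_t$ branches at $\e N$ levels or more. Then at least $\e N/2$ levels are rich, and at least $\e N/4$ are both rich and regular.

Fix $\ell'$ with $4^{\ell'}\ge r$. On an atom of $\mathcal F_{j-\ell'}$, any two values of $Z$ differ by an element of $Q_j$. Let $E_j$ be the union of the atoms on which $Z$ takes some value in $\bigcap_{\mathcal S_j}\HH_s$. By \P4, $P(E_j|\mathcal F_j)\le\frac12$ when $j$ is rich and regular. If there are at least $\e N/4$ such levels and $Z\in\HH$, then \P2 gives
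$$\sum_{j\text{ rich and regular}}\big(1_{E_j}-P(E_j|\mathcal F_j)\big)\ge\frac{\e N}{16}.$$
Along each residue class mod $\ell'$, in decreasing order of $j$, the summands are bounded martingale differences. Azuma's inequality gives $P(Z\in\HH)\le e^{-cN}$.
\end{proof}

\begin{proof}[Proof of the concentration theorem]
Apply the flattening lemma with $\vartheta:=(\tau-\alpha)/(2R)$, and decrease $\delta$ so that $\delta\le(\tau-\alpha)/2$. Fix $q\ge2$ with
\begin{equation}\label{q}
(q-1)(\alpha+\delta)>q\alpha .
\end{equation}
Put $g_{m,n}(y):=\mu_{m,n}(y+Q_m)$ and $W_{m,n}:=\|g_{m,n}\|_q^q/|Q_m|$. Then $\int g_{m,n}=C_0|Q_m|$ and
$$M_{m,n}^q\ll\sum_{P\in\mathcal P_m}\mu_{m,n}(P)^q\ll W_{m,n}\ll1 .$$

Let $\nu_P$ be $\mu_{m,n}$ conditioned on $P\in\mathcal P_m$. We have $g_{l,n}\le\mu_{m,n}*g_{l,m}$, and $g_{l,m}$ is supported in $2Q_m$. By bounded overlap,
\begin{equation}\label{Lq}
\|g_{l,n}\|_q^q\ll\sum_{P\in\mathcal P_m}\mu_{m,n}(P)^q\,\|\nu_P*g_{l,m}\|_q^q .
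\end{equation}
In particular $W_{l,n}\ll W_{l,m}W_{m,n}$. Put $N:=Rn$. By Kingman's theorem and stationarity,
\begin{equation}\label{king}
\frac1n\log\frac{W_{-N,n}}{W_{-N,0}W_{0,n}}\longrightarrow0\quad\text{in probability}.
\end{equation}

Now use \eqref{Lq} with $l=-N$ and $m=0$, and write $f:=g_{-N,0}$. For the cells with $\mu_{0,n}(P)<e^{-(\alpha+\delta)n}$, \eqref{q} gives
$$\sum\mu_{0,n}(P)^q\le C_0e^{-(q-1)(\alpha+\delta)n}\le e^{-cn}W_{0,n}.$$
In the same way, $\|f1_{\HH^c}\|_q\le e^{-cN}\|f\|_q$.

For every other cell, (A3) gives $\sup_y\nu_P(y+Q_{-N})\le e^{-\vartheta N}$. Interpolating the flattening lemma with the trivial $L^\infty$ bound yields $\|\nu_P*(f1_\HH)\|_q\le e^{-cN}\|f\|_q$. Hence $\|\nu_P*f\|_q\le2e^{-cN}\|f\|_q$.

Altogether $W_{-N,n}\le e^{-cn}W_{-N,0}W_{0,n}$ for large $n$, contradicting \eqref{king}.
\end{proof}

\begin{stmt}{Corollary}
For $\mathbf e$ and for every admissible weight,
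\begin{equation}\label{conc}
\max_a\sup_y\mu^a_{m,n}(y+Q_m)\le\exp\big(-\min(\chi_1,\chi_J)(n-m)+o(|m|+|n|)\big).
\end{equation}
\end{stmt}

\begin{proof}
Let $M$ refer to the array $\sum_a\mu^a_{m,n}$ of $\mathbf e$, and fix $L$. By \eqref{adm}, for large $j$ the values of $X_{jL,(j+1)L}$ for $w$ and for $\mathbf e$ differ by an element of $Q_{jL}$. The first inequality in \eqref{sub} also holds for $w$ once the middle level is large. Hence the left side of \eqref{conc} is
$$\ll_L\prod_{m\le jL<(j+1)L\le n}4^kM_{jL,(j+1)L}.$$
Apply the ergodic theorem for $\sigma^L$, and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of theorem 2]
Consider an $n$-block of type $a$, and put $l:=\lfloor\e n\rfloor$. For large $n$, the sum of $\vf'$ from the start of the block to any point of a given $l$-block lies in $X_{l,n}+Q_l$, with $X_{l,n}$ evaluated on the corresponding path. By \eqref{conc}, the number of these sums in any ball of radius $r$ is at most
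$$e^{o(n)}u_a^{(n)}\sup_y\mu^a_{l,n}(y+2Q_l)\le\exp\big(\chi_1n(1-(1-\e)\bar\Theta)+o(n)\big).$$
Taking $n=n(N)$ and $\e$ small gives the upper bound in (i).

By block decomposition, $\{\vf_n(x):n<N\}$ lies in a box with sides at least $1$ and volume $N^{\Theta+o(1)}$. It also has at most $N$ points. This gives the upper bound in (ii). Each of the two upper bounds implies the lower bound in the other statement.

It remains to prove the lower bound in (iii) when $\Theta<1$. Let $E_N$ be the set of $x$ for which the count is less than $N^{1-\Theta-\e}$, and cut $\R^d$ into cubes of diameter $r$. If $i<N$ and $T^ix\in E_N$, then $i$ is among the last $N^{1-\Theta-\e}$ times before $N$ at which the walk visits the cube containing $\vf_i(x)$. Integrating in $x$ and using (ii) gives $|E_N|\le N^{-\e+o(1)}$. Apply the Borel--Cantelli lemma along powers of $2$.
\end{proof}

\section*{\S4 Fourier estimates and local times}

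From now on $\vf$ is as in theorem 1, so $\#J=d$ and $\chi_J<\chi_1$.

Let $\nu$ be a finite positive measure. Plancherel's theorem, applied to the convolution of a modulation of $\nu$ with $1_{Q_m/4}$, gives
\begin{equation}\label{planch}
\int_{t_0+Q_m^*}|\hat\nu|^2\ll\frac{(\nu*\check\nu)(Q_m)}{|Q_m|}\qquad(t_0\in\R^d).
\end{equation}

\begin{stmt}{Spectral lemma}
There is $c_0>0$ such that for $\mathbf e$ and for every admissible weight, in long windows,
$$|Q_n|\int_{e^{c_0(n-m)}Q_m^*\setminus Q_{m+1}^*}|\hat\mu^{a,b}_{m,n}(t)|^2\,dt\le e^{-c_0(n-m)}\qquad(a,b\in\A).$$
\end{stmt}

\begin{proof}
We set aside a little of the randomness of the chain to produce Fourier decay, keeping enough for the concentration theorem.

\step1{Switches.}
Let $\zeta$ be the substitution of the loop $\gamma$. Since $\omega_j$ starts with $\gamma\gamma$, each $\zeta_j(a)$ is the image under $\zeta$ of a word containing every letter at least twice. So for each $s\in\A$ it contains the word $\zeta(s)b_*$, which also starts with $b_*$. The first such occurrence gives two edges from $a$ to $b_*$, the {\it $s$-pair}. Their steps differ by $(Bw^{(j)})_s$, whatever $a$ is.

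Fix $0<\eta<1$ with $\chi_1-2\eta>\chi_J$. Let $\bar p_j$ be the least probability of an edge at level $j$, and put $p_j:=\eta\bar p_j/\#\A$. Let $\Sigma_j\in\A\cup\{*\}$ be independent, with $P(\Sigma_j=s)=p_j$ for each $s\in\A$.

Given $\Sigma=(\Sigma_j)$, run the chain as follows. If $\Sigma_j=s$, choose an edge of the $s$-pair with a fair coin. If $\Sigma_j=*$, give an edge of original probability $p$ the probability
$$\frac{p-\frac12p_j\,\#\{s:\text{the edge is in the $s$-pair}\}}{1-p_j\#\A}.$$
Averaging over $\Sigma$ recovers the original chain.

The {\it frozen} chain always takes the first edge of the pair instead of tossing the coin. Let $\nu^{a}_{m,n}$ and $\nu^{a,b}_{m,n}$ be its laws, which depend on $\Sigma$. Both edges of a pair end at $b_*$, so the coins are independent of the frozen chain. Hence
$$|\hat\mu_{m,n}^{a,b}(t)|\le E_\Sigma\Big[|\hat\nu^{a,b}_{m,n}(t)|\prod_{\Sigma_j\ne*}|\cos\pi(B\xi^{(j)})_{\Sigma_j}|\Big],\qquad\xi:=\sum_it_iw_i .$$
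By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\hat\mu^{a,b}_{m,n}(t)|^2\le E_\Sigma|\hat\nu_{m,n}^{a,b}(t)|^2\cdot\prod_{j=m}^{n-1}\Big(1-p_j\sum_s\sin^2\pi(B\xi^{(j)})_s\Big).
\end{equation}

\step2{The product.}
Put $\ell:=n-m$. Let $t$ lie in the region of integration, with $c_0\le\e_0/2$. In long windows, $\|\xi^{(m)}\|\le e^{\e_0\ell}$. Some $|t_i|$ exceeds $1/\rho_i(m+1)$. By \eqref{adm} and the subexponential decay of Oseledets angles,
$$\|\xi^{(n)}\|\ge e^{-o(\ell)}\max_i|t_i|\rho_i(n)\ge e^{\chi_g\ell-o(\ell)}.$$
Since $B$ is unimodular, $\sum_s\sin^2\pi(B\xi^{(j)})_s\gg\operatorname{dist}(\xi^{(j)},\Z^\A)^2$. By the aperiodicity lemma, the product in \eqref{CS} is at most $e^{-c_1\ell}$, where $c_1>0$ does not depend on $c_0$.

\step3{The frozen chain.}
Put $\tilde\mu_{m,n}:=\sum_{a,a'}E_\Sigma[\nu^a_{m,n}*\check\nu^{a'}_{m,n}]$. For the weight $\mathbf e$ this family satisfies (A1) and (A2), because the $\Sigma_j$ are independent.

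Given $\Sigma$, freezing multiplies the probability of an edge by at most $1/\bar p_j$ if $\Sigma_j\ne*$, and by at most $(1-p_j\#\A)^{-1}$ otherwise. These bounds are independent and have mean $1+\eta$. So the expected largest probability of a frozen path from level $n$ to level $0$ is at most $(1+\eta)^ne^{-\chi_1n+o(n)}$. By the separation lemma, (A3) holds with $\tau=\chi_1-2\eta>\chi_J$.

The concentration theorem and the proof of its corollary now give
$$\tilde\mu_{m,n}(Q_m)\le e^{o(|m|+|n|)}|Q_m|/|Q_n|,$$
both for $\mathbf e$ and for admissible weights. By \eqref{planch}, \eqref{CS} and \P2, the quantity in the lemma is at most $\exp((dc_0-c_1)\ell+o(\ell))$. Take $c_0\le c_1/(d+2)$.
\end{proof}

Fix a Schwartz function $\psi$ with $0\le\hat\psi\le1$, such that $\hat\psi=1$ on $[-1,1]^d$ and $\hat\psi=0$ off $[-2,2]^d$. Let $\psi_m$ be its rescaling with $\hat\psi_m=1$ on $Q_m^*$ and $\hat\psi_m=0$ off $2Q_m^*$. Put
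$$\|f\|_{q,n}:=|Q_n|^{1-1/q}\|f\|_q,\qquad\text{so that}\qquad\|f\|_{q,n}\le\|f\|_{2,n}^{2/q}\|f\|_{\infty,n}^{1-2/q}\quad(q\ge2).$$

\begin{stmt}{Local time lemma}
The measure $\mu^a_{-\infty,n}$ has a density $f_n^a$ which lies in $L^q$ for all $q<\infty$. For $2\le q<\infty$ there is $c>0$ with $\|f_n^a-f_n^a*\psi_m\|_{q,n}\le e^{-c(n-m)}$ in long windows. Moreover $\|f_n^a\|_{q,n}\le e^{o(n)}$ as $n\to\infty$.
\end{stmt}

\begin{proof}
Write $\mu:=\mu^a_{-\infty,n}$. Since $\mu(y+Q_m)\le\mu^a_{m,n}(y+2Q_m)$, \eqref{conc} gives
\begin{equation}\label{sup}
\|\mu*\psi_m\|_{\infty,n}\le e^{o(|m|+|n|)}.
\end{equation}
By \eqref{markov}, $|\hat\mu|\le\sum_b|\hat\mu^{a,b}_{m-1,n}|$. The function $\hat\psi_{m-1}-\hat\psi_m$ vanishes off $2Q^*_{m-1}\setminus Q_m^*$. So in long windows the spectral lemma gives
$$\|\mu*(\psi_{m-1}-\psi_m)\|_{2,n}\ll e^{-c_0(n-m)/2}.$$
Interpolate with \eqref{sup} and sum over the levels below $m$. This proves the first two assertions. For the last, take $m=\lfloor n/2\rfloor$ and use \eqref{sup} together with $\|\mu*\psi_m\|_1\ll1$.
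\end{proof}

\section*{\S5 The local limit theorem}

\begin{stmt}{Block lemma}
For $2\le q<\infty$ there is $c_q>0$ such that for each test function $F$, uniformly in $a\in\A$, $x\in I_a^{(n)}$ and $z\in e^{-\kappa n/3}Q_n$,
$$\Big\|\frac1{u_a^{(n)}}S_{h_a^{(n)}}F(x,-\,\cdot\,)-f_n^a(\cdot-z)\int F\Big\|_{q,n}\ll e^{-c_qn}.$$
\end{stmt}

\begin{proof}
Let $\e>0$ be small, depending only on $\pi$. Put $l:=\lfloor\e n\rfloor$ and $m:=\lfloor(1-\e)n\rfloor$. The measures $\mu_{l,n}^{a,b}$ below are formed with the block sums $w$ of $\vf$. Choose points $x_b\in I_b^{(l)}$ and define
\begin{gather*}
F_b(y):=\frac1{u_b^{(l)}}S_{h_b^{(l)}}F(x_b,-y),\qquad H_0(y):=\frac1{u_a^{(n)}}S_{h_a^{(n)}}F(x,-y),\\
H_1:=\sum_b\mu^{a,b}_{l,n}*F_b,\qquad H_2:=\Big(\int F\Big)\,\mu^a_{l,n}*\psi_m .
\end{gather*}

\step1{From $H_0$ to $H_1$.}
Since $\vf$ is a step function, it takes the same sequence of values on all $l$-blocks of a given type. Thus $H_1$ is obtained from $H_0$ by moving the first argument of each term by at most $|I^{(l)}|$.

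For large $n$ both functions are supported in $Q_n$. By theorem 2(i), at most $e^{o(n)}u_a^{(n)}/|Q_n|$ terms contribute on any unit ball. Hence
\begin{equation}\label{H1}
\|H_0-H_1\|_{q,n}\le e^{-\chi_1l+o(n)},\qquad\|H_1\|_{\infty,n}+\|\nabla H_1\|_{2,n}\le e^{o(n)}.
\end{equation}

\step2{From $H_1$ to $H_2$.}
As in \eqref{sup}, $\|H_2\|_{\infty,n}\le e^{o(n)}$. By interpolation it suffices to show that $|Q_n|\int|\hat H_1-\hat H_2|^2\ll e^{-cn}$. We have
$$\hat H_1-\hat H_2=\sum_b\hat\mu^{a,b}_{l,n}\cdot\Big(\hat F_b-\hat\psi_m\int F\Big),$$
and the brackets are bounded because $\|F_b\|_1\ll1$. We split the integral into three regions.

First consider $Q_m^*$. The weight lemma, applied to $x\mapsto\int F(x,y)dy$, gives $\hat F_b(0)=\int F+O(e^{-\kappa l})$. The support of $F_b$ lies in a ball of radius $O(e^{\chi_1l})$ about the origin. So for small $\e$ the brackets are $O(e^{-\kappa l})$ on $Q_m^*$. By \eqref{planch} and \eqref{conc}, $|Q_n|\int_{Q_m^*}|\hat\mu_{l,n}^{a,b}|^2\le e^{o(n)}$. This region therefore contributes at most $e^{-2\kappa l+o(n)}$.

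Next consider $e^{c_0(n-l)}Q_l^*\setminus Q_m^*$. It is covered by the regions of the spectral lemma for the windows $(j,n)$, $l\le j<m$. By \eqref{markov}, $|\hat\mu^{a,b}_{l,n}|\le\sum_{b'}|\hat\mu_{j,n}^{a,b'}|$. So the contribution is $O(e^{-c_0(n-m)})$.

On the remaining region, $\hat\psi_m=0$, and $\|t\|\ge e^{c_0n/2}$ if $\e$ is small. The gradient bound in \eqref{H1} shows that the contribution is at most $e^{-c_0n+o(n)}$.

\step3{From $H_2$ to the local time.}
Use one path of the chain to define both $X_{l,n}$ for $w$ and $z+X_{-\infty,n}$ for $\mathbf e$. By \eqref{adm}, for large $n$ their difference $v$ lies in $e^{-\kappa n/4}Q_n$. For such $v$,
$$\|\psi_m(\cdot+v)-\psi_m\|_{q,n}\ll\frac{|Q_n|}{|Q_m|}\max_i\frac{|v_i|}{\rho_i(m)}\le e^{2\chi_1\e n-\kappa n/4+o(n)}.$$
So for small $\e$, $H_2$ is exponentially close to $(\int F)(f_n^a*\psi_m)(\cdot-z)$. The local time lemma removes $\psi_m$.
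\end{proof}

\begin{proof}[Proof of theorem 1]
The occupation measure of $\Phi_x$ on $[0,N]$ is dominated by a finite sum of translates of the measures $u_a^{(0)}\mu^a_{-\infty,0}$. So $\LL_N(x,\cdot)$ exists and lies in every $L^q$, $q<\infty$.

Let $q\ge2$, and put
$$\Theta_q:=1-\Theta+\Theta/q>0,\qquad n:=n(N),\qquad n':=\lfloor(1-\e)n\rfloor,$$
with $\e$ small. By the last two lemmas, a single $n'$-block contributes at most $N^{(1-\e)\Theta_q+o(1)}$ in $L^q$, either to $S_NF(x,-\,\cdot)$ or to $\LL_N(x,\cdot)$. The same bound holds for part of a block, by domination, since $|F|$ is also a test function.

The orbit segment of length $N$ consists of at most $N^{\e+o(1)}$ complete $n'$-blocks and two partial ones. Consider an endpoint of a complete block, reached at time $i$ by the orbit and at time $s$ by $\Phi_x$. By block decomposition, \eqref{height} and \eqref{adm}, for large $N$,
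$$|i-s|\le e^{\chi_2n+o(n)}<\min_bu_b^{(n')},\qquad\vf_i(x)-\Phi_x(s)\in e^{-\kappa n'/3}Q_{n'} .$$
The first estimate shows that the time interval $[0,N]$ of $\Phi_x$ differs from the union of these complete blocks by parts of boundedly many $n'$-blocks. The second allows us to apply the block lemma to each complete block. Therefore
$$\Big\|S_NF(x,-\,\cdot)-\LL_N(x,\cdot)\int F\Big\|_q\le N^{(1-\e)\Theta_q+o(1)}\big(1+N^{\e}e^{-c_qn'}\big).$$
For $\e$ small in terms of $c_q$, the right side is $O(N^{\Theta_q-c})$.

The time interval $[0,N]$ meets boundedly many $n$-blocks, so $\|\LL_N(x,\cdot)\|_q\le N^{\Theta_q+o(1)}$. All the functions involved are supported in sets of volume $N^{\Theta+o(1)}$. H\"older's inequality therefore extends both upper bounds to $1\le q<2$. Since $\int\LL_N(x,\cdot)=N$, it also gives $\|\LL_N(x,\cdot)\|_q\ge N^{\Theta_q-o(1)}$.
\end{proof}

\section*{\S6 Ergodic sums and theorem 3}

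\begin{proof}[Proof of {\rm(i)}]
First let $\int F=0$, and let $E'\subset I\times\R^d$ be bounded. Theorem 1 with $q=1$ gives $\int|S_NF|\ll N^{1-c}$, for some $0<c<1$. Put $N':=\lfloor N^{1-c}\rfloor$. By invariance of the measure and theorem 2(i),
\begin{align*}
N'\int_{E'}|S_NF|&=\sum_{i<N'}\int(1_{E'}|S_NF|)\circ T_\vf^i\\
&\le\int S_{N'}1_{E'}\cdot\big(|S_NF|+2\|S_{N'}|F|\|_\infty\big)\le(N')^{2-\Theta+o(1)}.
\end{align*}
Thus $\int_{E'}|S_NF|\le N^{(1-c)(1-\Theta)+o(1)}$.

Apply the Borel--Cantelli lemma along $N=j^p$ with $p$ large. By theorem 2(i), $S_NF$ changes by at most $N^{(1-1/p)(1-\Theta)+o(1)}$ between consecutive such times. Hence $S_NF=O(N^{1-\Theta-c'})$ a.e., for some $c'>0$.

Now choose a test function $G_0\ge0$ which is at least $1$ on the unit neighbourhood of $E'$. By theorem 2(iii), $S_NG_0\ge N^{1-\Theta-o(1)}$ a.e. on $E'$. In particular $T_\vf$ is conservative. For any test function $F$, apply the previous paragraph to $F-(\int F/\int G_0)G_0$. This gives
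$$\frac{S_NF}{S_NG_0}=\frac{\int F}{\int G_0}+O(N^{-c'/2})\quad\text{a.e. on }E',$$
and (i) follows. Test functions are dense in $L^1$, so Hopf's ratio ergodic theorem shows that $T_\vf$ is ergodic.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Put $n:=n(2N)$. The function $S_N1_E$ has integral $N|E|$, its support has measure $O(|Q_n|)$, and $\int(S_N1_E)^2\le2Na_N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{lower}
a_N\gg N/|Q_n|.
\end{equation}

The sequences
$$\Lambda_n:=\max_a\|f_n^a\|_{q+1,n}\ge1,\qquad b_n:=\|A_{n-1}\|\,\|A_{n-2}\|$$
are stationary, finite and at most $e^{o(n)}$. Since the matrices are positive, $\max h^{(n)}\le b_n\min h^{(n-1)}\le2Nb_n$.

An orbit segment of length $2N$ lies in two $n$-blocks. The block lemma, applied to a test function $F\ge1_E$, therefore gives
$$\sup_x\|S_{2N}1_E(x,\cdot)\|_{q+1}\ll Nb_n\Lambda_n|Q_n|^{-q/(q+1)}.$$
By invariance,
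\begin{equation}\label{upper}
\int_E(S_N1_E)^q\le\frac1N\int(S_{2N}1_E)^{q+1}\ll(b_n\Lambda_n)^{q+1}\Big(\frac N{|Q_n|}\Big)^q .
\end{equation}
The case $q=1$ and \eqref{lower} give $a_N=N^{1-\Theta+o(1)}$.

By \eqref{lower} and \eqref{upper}, the required inequality holds, with a constant depending on $K$, whenever $b_n\Lambda_n\le K$. The integers $N$ with $n(2N)=n$ satisfy $\sum1/N\le1+\log b_n$. By the ergodic theorem, the remaining $N$ have upper logarithmic density at most
$$\chi_1^{-1}\,\mathbb E\big[(1+\log b_0)\,1_{b_0\Lambda_0>K}\big].$$
This tends to $0$ as $K\to\infty$, because $\log b_0$ is integrable.
\end{proof}

\begin{thebibliography}{ACRT}
\bibitem[Aa]{Aa} J. Aaronson, {\it Rational weak mixing in infinite measure spaces}, Ergodic Theory Dynam. Systems 33 (2013).
\bibitem[ABC]{ABC} J. Aaronson, M. Bromberg, N. Chandgotia, {\it Rational ergodicity of step function skew products}, J. Mod. Dyn. 13 (2018).
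\bibitem[ABN]{ABN} J. Aaronson, M. Bromberg, H. Nakada, {\it Discrepancy skew products and affine random walks}, arXiv:1603.07233.
\bibitem[AK]{AK} J. Aaronson, M. Keane, {\it The visits to zero of some deterministic random walks}, Proc. London Math. Soc. 44 (1982).
\bibitem[ABT]{ABT} F. Argentieri, P. Berk, F. Trujillo, {\it Ergodicity of skew products over typical IETs}, arXiv:2405.07645.
\bibitem[ACRT]{ACRT} M. Artigiani, R. Castorrini, D. Ravotti, Y. Tumarkin, {\it Maharam--Pollicott--Ruelle resonances and self-similar translation flows on abelian covers}, arXiv:2607.11482.
\bibitem[ADDS]{ADDS} A. Avila, D. Dolgopyat, E. Duryev, O. Sarig, {\it The visits to zero of a random walk driven by an irrational rotation}, Israel J. Math. 207 (2015).
\bibitem[AF]{AF} A. Avila, G. Forni, {\it Weak mixing for interval exchange transformations and translation flows}, Ann. of Math. 165 (2007).
\bibitem[AFS]{AFS} A. Avila, G. Forni, P. Safaee, {\it Quantitative weak mixing for interval exchange transformations}, arXiv:2105.10547.
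\bibitem[AV]{AV} A. Avila, M. Viana, {\it Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture}, Acta Math. 198 (2007).
\bibitem[BFRT]{BFRT} H. Bruin, C. Fougeron, D. Ravotti, D. Terhesiu, {\it On asymptotic expansions of ergodic integrals for $\Z^d$-extensions of translation flows}, arXiv:2402.02266.
\bibitem[Bu]{Bu} A. I. Bufetov, {\it Limit theorems for translation flows}, Ann. of Math. 179 (2014).
\bibitem[BS]{BS} A. I. Bufetov, B. Solomyak, {\it H\"older regularity for the spectrum of translation flows}, arXiv:1908.09347.
\bibitem[CRa]{CRa} J. Chaika, D. Ralston, {\it $\omega$-recurrence in skew products}, arXiv:1109.2999.
\bibitem[CRo]{CRo} J. Chaika, D. Robertson, {\it Ergodicity of skew products over linearly recurrent IETs}, arXiv:1709.01575.
\bibitem[CS]{CS} E. Corso, P. Shmerkin, {\it Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\R^d$}, arXiv:2409.04608.
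\bibitem[DS]{DS} D. Dolgopyat, O. Sarig, {\it Generic points on the staircase and irregularities in uniform distribution}, arXiv:2609.33590.
\bibitem[Fo]{Fo} G. Forni, {\it Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).
\bibitem[FU]{FU} K. Fr\c aczek, C. Ulcigrai, {\it Non-ergodic $\Z$-periodic billiards and infinite translation surfaces}, Invent. Math. 197 (2014).
\bibitem[Ho]{Ho} M. Hochman, {\it On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014).
\bibitem[MMY]{MMY} S. Marmi, P. Moussa, J.-C. Yoccoz, {\it Affine interval exchange maps with a wandering interval}, Proc. London Math. Soc. 100 (2010).
\bibitem[Ra]{Ra} A. Rapaport, {\it Dimension of diagonal self-affine sets and measures via non-conformal partitions}, arXiv:2309.03985.
\bibitem[RS]{RS} E. Rossi, P. Shmerkin, {\it On measures that improve $L^q$ dimension under convolution}, arXiv:1812.05660.
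\bibitem[Sh1]{Sh1} P. Shmerkin, {\it On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. 24 (2014).
\bibitem[Sh2]{Sh2} P. Shmerkin, {\it On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. 189 (2019).
\bibitem[SU]{SU} P. Shmerkin, S. Usuki, {\it Markov-driven self-similar measures and non-homogeneous slicing}, arXiv:2611.00962.
\bibitem[Ve]{Ve} W. A. Veech, {\it Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982).
\bibitem[Z1]{Z1} A. Zorich, {\it Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents}, Ann. Inst. Fourier 46 (1996).
\bibitem[Z2]{Z2} A. Zorich, {\it Deviation for interval exchange transformations}, Ergodic Theory Dynam. Systems 17 (1997).
\end{thebibliography}
\end{document}
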